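# Large cyclic polytopes have no antiprisms, and the Hasse diagram of a face lattice need not be the graph of a polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbins constructed a 4-polytope without an antiprism. He left open the question that motivated his work: is the Hasse diagram of every face lattice the graph of some polytope? We show that it is not. For large $n$, the Hasse diagram of the face lattice of the cyclic polytope $C(n,4)$ is not the graph of a convex polytope of any dimension. We also show that if a $d$-polytope has an antiprism, then the clique number of its graph is bounded in terms of $d$. This gives simplicial and simple polytopes without antiprisms in every dimension $d\ge4$.

## 1. Introduction

Let $P$ be a convex $d$-polytope. Its face lattice has least element $\bot=\emptyset$ and greatest element $\top=P$. Let $H(P)$ be the Hasse diagram of this lattice, regarded as an undirected graph.

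An *interval polytope* of $P$ is a convex $(d+1)$-polytope whose nonempty faces correspond to the intervals $[F,G]$ of the face lattice, ordered by inclusion. Its graph is $H(P)$. An *antiprism* of $P$ is the dual of an interval polytope.

### Previous results

Lindström [9] asked in 1971 whether every polytope has an interval polytope. Broadie [2] showed that perfectly centered polytopes have antiprisms. Every 3-polytope has an antiprism; this was announced by Björner [1], and proofs appear in [4, 6].

Dobbins [4] answered Lindström's question by proving that in every dimension $d\ge4$ some polytope has no antiprism. His 4-dimensional example is built with universality methods that force a 12-gonal face to have a fixed projective type. In particular, it is neither simplicial nor simple.

Later work treats abstract antiprisms [5], iterated antiprisms [8] and an axiomatic description [10]. To my knowledge, Dobbins's theorem has remained the strongest negative result; see the recent account in [10].

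In the last section of [4], Dobbins records the question that prompted his paper, which he did not settle:

> Is the Hasse diagram of the face lattice of any polytope the 1-skeleton of some other polytope?

Excluding the interval polytope does not answer this, because a graph determines neither the faces nor the dimension of a polytope. For example, the Hasse diagram of the 4-simplex is the graph of the 5-cube, and this is also the graph of a 4-polytope [7].

### New results

Let $C(n,d)$ be the cyclic $d$-polytope with $n$ vertices.

**Theorem A.** *For all sufficiently large $n$, the graph $H(C(n,4))$ is not isomorphic to the graph of any convex polytope of any dimension.*

This answers Dobbins's question and strengthens his 4-dimensional theorem. Four is the least possible dimension of such an example, since polytopes of smaller dimension have antiprisms.

The second result is a combinatorial obstruction to the existence of an antiprism. The function $\omega$ comes from Proposition 1 below.

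**Theorem B.** *If a $d$-polytope has an antiprism, then its graph has no clique with more than $\omega(d+2)$ vertices. Consequently:*

1. *for each $d\ge4$, only finitely many combinatorial types of neighborly $d$-polytopes have antiprisms;*
2. *there is an absolute constant $k_0$ such that, whenever $d\ge4$ and $n\ge d+k_0$, neither the simplicial polytope $C(n,d)$ nor its simple dual has an antiprism.*

Dobbins deduced that every realization of his example has a face on which it cannot rest without toppling over. We obtain a positive fraction of all edges. Put the center of mass at the origin. Say that $P$ *can rest on an edge* if the foot $x$ of the perpendicular from the origin lies in the relative interior of that edge and $\langle x,p\rangle\le\langle x,x\rangle$ for all $p\in P$.

**Theorem C.** *Suppose a $d$-polytope has $n$ vertices and a complete graph. Wherever its center of mass lies, there are at least $\frac n2\left(\frac{n}{\omega(d+1)}-1\right)$ edges on which it cannot rest.*

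The proofs use Ramsey's theorem, Turán's theorem and basic facts about polytopes [12]. They do not use universality constructions. All constants are effective but very large, and I do not determine their optimal values.

## 2. A bound for matrices of low rank

**Proposition 1.** *For every $r$ there is an integer $\omega(r)$ with the following property. Let $A=(a_{ij})$ be a real $n\times n$ matrix of rank at most $r$, with zero diagonal and positive off-diagonal entries. If*

$$
\frac{a_{ki}}{a_{ji}}+\frac{a_{kj}}{a_{ij}}\ge1\qquad\text{for all distinct }i,j,k, \tag{1}
$$

*then $n\le\omega(r)$.*

For symmetric matrices, (1) is the triangle inequality, and the statement follows from the Danzer–Grünbaum bound on antipodal sets [3]. We need the nonsymmetric case. The first tool is a standard packing estimate.

**Lemma 2.** *Let $B=(b_{ij})$ be an $m\times m$ matrix of rank at most $r$. Suppose there are numbers $c_j>0$ such that $|b_{ij}|\le Mc_j$ for all $i,j$, and $|b_{ij}-b_{jj}|\ge c_j$ for all $i<j$. Then $m\le(2M+1)^r$.*

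*Proof.* Divide column $j$ by $c_j$ and give the row space the maximum norm. The open balls of radius $1/2$ about the rows are disjoint, and they lie in a ball of radius $M+1/2$. Compare volumes. ∎

Fix $r$ and put $K=(r+1)!$. To *pass to a subset* means to replace a matrix by a principal submatrix whose size tends to infinity with the original size.

**Lemma 3.** *Let $B$ have rank at most $r$, with $b_{ij}>0$ for $i<j$. After passing to a subset,*

$$
\frac1K\le\frac{b_{ik}b_{jl}}{b_{il}b_{jk}}\le K\qquad\text{for all }i<j<k<l. \tag{2}
$$

*Proof.* By Ramsey's theorem we may assume that (2) holds, or all these ratios exceed $K$, or all are less than $1/K$.

Consider the minor whose rows are the first $r+1$ indices and whose columns are the next $r+1$. If all ratios exceed $K$, then undoing an inversion of a permutation multiplies the absolute value of its term by more than $K$. The diagonal term therefore exceeds the sum of the absolute values of the other $K-1$ terms. If all ratios are less than $1/K$, the same holds for the antidiagonal term. In either case the minor is nonzero, contrary to the rank bound. ∎

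*Proof of Proposition 1.* Suppose that arbitrarily large such matrices exist. By Ramsey's theorem, after passing to a subset and possibly reversing the order,

$$
a_{ij}\ge a_{kj}\qquad\text{for all }i<j<k. \tag{3}
$$

After passing to a further subset, $A$ satisfies (2), and one of the following holds for all $i<j<k$:

- (i) $a_{ij}\le2a_{kj}$;
- (ii) $a_{ij}>2a_{kj}$ and $a_{ki}>a_{ji}$;
- (iii) $a_{ki}\le a_{ji}$.

Call the indices $0,1,\dots,m,z$, in this order. We bound $m$ in each case.

**Case (i).** Let $1\le j\le m$. For $i<j$ we have $a_{zj}\le a_{ij}\le2a_{zj}$. For $i>j$ we have $a_{ij}\le a_{0j}\le2a_{zj}$. Lemma 2 with $c_j=a_{zj}$ gives $m\le5^r$.

**Case (ii).** For $1\le i,j\le m$ put

$$
b_{ij}=\frac{a_{zj}-a_{ij}}{a_{iz}},\qquad \beta_j=\frac{a_{0j}}{a_{0z}}.
$$

The matrix $B$ has rank at most $r$. By (1), $a_{ij}/a_{zj}+a_{iz}/a_{jz}\ge1$, which says that $b_{ij}\le b_{jj}$. So for $i>j$, condition (ii) gives $0<b_{ij}\le b_{jj}$.

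For $i<j$, condition (ii) shows that $-b_{ij}$ lies between $a_{ij}/(2a_{iz})$ and $a_{ij}/a_{iz}$. Applying (2) for $A$ to $0<i<j<z$, we get

$$
\frac{\beta_j}{2K}\le-b_{ij}\le K\beta_j .
$$

Lemma 2 applies with $c_j=b_{jj}+\beta_j/(2K)$ and $M=2K^2$.

**Case (iii).** For $1\le i,j\le m$ put $b_{ij}=(a_{ij}-a_{zj})/a_{zj}$. This matrix has rank at most $r$ and diagonal entries $-1$. Its other entries are nonnegative, by (3) and (iii). Inequality (1) with $k=z$ reads

$$
\frac1{1+b_{ji}}+\frac1{1+b_{ij}}\ge1,\qquad\text{that is,}\qquad b_{ij}b_{ji}\le1 .
$$

The matrix $(b_{ij}b_{ji})$ is an entrywise product, so it has rank at most $r^2$. Its diagonal entries are $1$. By Lemma 2, a set of indices with $b_{ij}b_{ji}\le1/2$ for all $i\ne j$ has size at most $5^{r^2}$. By Ramsey's theorem and Lemma 3, we may therefore pass to a subset on which $B$ satisfies (2) and $1/2\le b_{ij}b_{ji}\le1$.

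Call the remaining indices $0,1,\dots,m,z$ again. Conjugating $B$ by a positive diagonal matrix preserves its rank, its diagonal, its signs, the products $b_{ij}b_{ji}$, and (2). So we may assume that $b_{iz}=1$ for all $i\ne z$. Put $\gamma_j=b_{0j}$. For $1\le i<j\le m$, inequality (2) and the bounds on $b_{ij}b_{ji}$ give

$$
\frac{\gamma_j}{K}\le b_{ij}\le K\gamma_j,\qquad
\frac1{2K\gamma_j}\le b_{ji}\le\frac K{\gamma_j}.
$$

On the indices with $\gamma_j\ge1$, apply Lemma 2 to $B$ with $c_j=\gamma_j/K$ and $M=K^2$. On the indices with $\gamma_j<1$, apply it to $B^{\mathsf T}$ with $c_j=1/(2K\gamma_j)$ and $M=2K^2$. Both sets have bounded size, which completes the contradiction. ∎

## 3. Proofs of Theorems B and C

**Lemma 4.** *Let $Q$ be a $D$-polytope. Let $o,q_1,\dots,q_n$ be vertices and $\Phi_1,\dots,\Phi_n$ facets of $Q$ such that:*

- *$o\notin\Phi_i$, and $q_j\in\Phi_i$ if and only if $i=j$;*
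- *for $i\ne j$ there is a quadrilateral 2-face with vertices $o,q_i,q_{ij},q_j$ in cyclic order, where $q_{ij}\in\Phi_i\cap\Phi_j$.*

*Then $n\le\omega(D+1)$.*

*Proof.* Let $g_i$ be the affine function that vanishes on $\Phi_i$ and has $g_i(o)=1$. It is nonnegative on $Q$. The matrix $a_{ij}=g_i(q_j)$ has rank at most $D+1$, zero diagonal and positive off-diagonal entries.

The diagonals of a convex quadrilateral cross. Hence

$$
\alpha q_i+\beta q_j=\gamma o+\delta q_{ij}
$$

with positive coefficients satisfying $\alpha+\beta=\gamma+\delta=1$. Applying $g_i$, $g_j$ and $g_k$ gives

$$
\beta a_{ij}=\gamma,\qquad \alpha a_{ji}=\gamma,\qquad \alpha a_{ki}+\beta a_{kj}\ge\gamma .
$$

These imply (1), so Proposition 1 applies. ∎

*Proof of Theorem B.* Let the vertices $1,\dots,n$ of $P$ be pairwise adjacent, and let $Q$ be an interval polytope of $P$. Apply Lemma 4 with

$$
o=[\bot,\bot],\qquad q_i=[i,i],\qquad q_{ij}=[ij,ij],\qquad \Phi_i=[i,\top].
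$$

The required quadrilaterals are the faces $[\bot,ij]$. Thus $n\le\omega(d+2)$. Statement 1 follows because neighborly polytopes of dimension at least 4 have complete graphs.

The facet $[i,\top]$ of $Q$ is an interval polytope of the vertex figure of $P$ at $i$. The vertex figure of $C(n,d)$ at its last vertex is combinatorially $C(n-1,d-1)$. So if $C(n,d)$ has an antiprism, then so does $C(n-d+4,4)$, and $n-d+4\le\omega(6)$. A polytope and its dual have isomorphic interval posets, so statement 2 follows. ∎

*Proof of Theorem C.* Let $p_1,\dots,p_m$ be vertices such that the polytope can rest on every edge $p_ip_j$. The matrix $a_{ij}=\langle p_j,p_j-p_i\rangle$ has rank at most $d+1$ and zero diagonal.

Let $x=\alpha p_i+\beta p_j$ be the foot of the perpendicular on $p_ip_j$, where $\alpha,\beta>0$ and $\alpha+\beta=1$. Then $a_{ij}=\alpha|p_i-p_j|^2$ and $a_{ji}=\beta|p_i-p_j|^2$. The quantity

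$$
\alpha a_{ki}+\beta a_{kj}=\alpha|p_i|^2+\beta|p_j|^2-\langle x,p_k\rangle
$$

attains its minimum at $k=i$, where it equals $\beta a_{ij}=\alpha a_{ji}$. This gives (1), so $m\le\omega(d+1)$. Now apply Turán's theorem to the graph of edges on which the polytope can rest. ∎

## 4. Proof of Theorem A: reduction to dimension four

From now on $P=C(n,4)$ with $n$ large, and we suppose that $Q$ is a polytope with graph $H=H(P)$.

We call the vertices of $Q$ *nodes* and identify them with the faces of $P$. A *$k$-node* is a proper face of $P$ with $k$ vertices. The letters $T,t,e$ denote 4-nodes, 3-nodes and 2-nodes. Edges, faces and facets are those of $Q$ unless stated otherwise.

All 4-nodes and 3-nodes have degree 5, so $\dim Q\le5$. The graph $H$ contains the graph $[\bot,T]$ of the 4-cube, which is nonplanar, so $\dim Q\ge4$.

Let $L(x)$ be the vertex figure of $Q$ at the node $x$. We label its vertices by the neighbors of $x$, and identify its faces with the faces of $Q$ through $x$. Thus $y$ and $z$ are adjacent in $L(x)$ exactly when the path $y,x,z$ lies on a 2-face.

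We use the following elementary facts; compare [11] for simple polytopes.

- **(F1)** If two nonadjacent nodes lie on a 2-face $F$, then every face containing both contains $F$. If $\dim Q=4$, two nonadjacent nodes lie on at most two common facets.
- **(F2)** A 2-face containing all nodes of a 4-cycle has no other nodes.
- **(F3)** Let $w,x,y,z$ be a 4-cycle. If $w$ and $y$ are adjacent in both $L(x)$ and $L(z)$, then the cycle bounds a 2-face.

For (F1), the smallest face containing two nonadjacent nodes has dimension at least 2. Fact (F2) holds because the graph of a face is an induced subgraph. Fact (F3) follows from (F1) and (F2), since $w$ and $y$ are nonadjacent in the bipartite graph $H$.

**Proposition 5.** *If $\dim Q=5$, then $n\le\omega(6)$.*

*Proof.* The vertex figures at 4-nodes and 3-nodes are simplices. By (F3), all the 4-cycles $[t,\top]$ and $[e,T]$ bound 2-faces.

For $i\in T$, let $\Phi(T,i)$ be the facet containing $T$ and all its neighbors except $T\setminus i$. Let $i\in t\subset T$. By (F1), this facet contains $[t,\top]$ and both 2-faces $[e,T]$ with $i\in e\subset t$. So it is the facet containing $t$ and all its neighbors except $t\setminus i$. This description does not involve $T$.

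The 4-nodes containing $i$ are connected to one another through 3-nodes containing $i$. Hence $\Phi_i=\Phi(T,i)$ depends only on $i$. It contains $\top$ and all 2-, 3- and 4-nodes that contain $i$.

Let $e=ij$; every pair of vertices of $P$ is a 2-node. The facets $\Phi_i$ and $\Phi_j$ are distinct and pass through a simple vertex $T\supset e$, so they meet in a 3-face. This 3-face contains the quadrilaterals $[t,\top]$ and $[e,T]$ for all $t,T\supset e$. These form a 2-sphere, which must be its whole boundary. Therefore

$$
\text{the node set of }\Phi_i\cap\Phi_j\text{ is }[ij,\top]. \tag{4}
$$

Each of $\Phi_i,\Phi_j$ contains a neighbor of $e$ outside this 3-face, hence one of the nodes $i,j$. By (4), neither node lies in both facets.

Suppose that $i\notin\Phi_i$. For every $j\ne i$ we then have $j\in\Phi_i$, so $j\notin\Phi_j$, so $i\in\Phi_j$. This contradicts (4) for a pair $jk$ not containing $i$. Hence $i\in\Phi_i$ for all $i$, and $j\notin\Phi_i$ for $j\ne i$. Also $\bot\notin\Phi_i$, because all other neighbors of the node $i$ lie in $\Phi_i$.

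All neighbors of $e$ except $j$ lie in $\Phi_i$. So $L(e)$ is a pyramid with apex $j$, and the path $j,e,i$ lies on a 2-face. This 2-face is not contained in $\Phi_i$. By (F1), its next node after $i$ lies outside $\Phi_i$, so that node is $\bot$. By (F2), the cycle $\bot,i,ij,j$ bounds a 2-face. Lemma 4 now applies. ∎

## 5. Proof of Theorem A: dimension four

It remains to exclude $\dim Q=4$. This part of the proof is combinatorial. Most of $H$ is a square grid. Euler's formula for $L(\top)$ will force a regular pattern of facets on a large piece of the grid, and we will show that this pattern cannot occur.

The *degree* of an edge $xy$ of $Q$ is the number of 2-faces containing it. It equals the degree of $y$ in $L(x)$, and also the degree of $x$ in $L(y)$.

The vertex figures $L(T)$ and $L(t)$ have five vertices, so each is a square pyramid or a triangular bipyramid. In either polytope, a vertex is nonadjacent to at most one other vertex, and a vertex of degree 4 lies only on triangles.

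### 5.1. The grid

Label the vertices of $P$ by $1,\dots,n$. By Gale's evenness condition, the 4-nodes are the unions of two disjoint, cyclically consecutive pairs.

Put $X_{2i}=\{i\}$ and $X_{2i+1}=\{i,i+1\}$, and call these nodes *hubs*. We write $Y_b$ for $X_b$ when $b$ is a second coordinate. Let $(a,b)$ denote the node $X_a\cup Y_b$, and put

$$
\Omega=\{(a,b)\in\mathbb Z^2:\ a\ge10,\ \ a+10\le b\le2n-10\}.
$$

Distinct points of $\Omega$ are distinct nodes, and none is a hub. Only $O(n)$ nodes lie outside $\Omega$.

A node $(a,b)\in\Omega$ is adjacent to its four *grid neighbors* $(a,b\pm1)$ and $(a\pm1,b)$. We denote these by the compass directions $N,S,E,W$. Its other neighbors are as follows.

| $a$ | $b$ | type | other neighbors |
|---|---|---|---|
| odd | odd | 4-node | $\top$ |
| odd | even | 3-node | $X_a$ |
| even | odd | 3-node | $Y_b$ |
| even | even | 2-node | $X_a,\ Y_b$ |

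This local rule is invariant under even translations, reflections in horizontal and vertical grid lines, and interchange of the coordinates. Appeals to symmetry below refer to these operations.

### 5.2. Grid facets and tight nodes

A *grid facet* is a facet that contains $\top$ and whose other nodes all lie in $\Omega$. In particular, it contains no hub.

A node $x\ne\top$ lies on at most four facets through $\top$. If $x$ is a 4-node, this holds because $L(x)$ has five vertices. Otherwise it follows from (F1). Therefore

$$
\text{all but }O(n)\text{ facets through }\top\text{ are grid facets.} \tag{5}
$$

For a grid facet $G$, let $R(G)$ be the smallest axis-parallel rectangle containing its nodes other than $\top$. A *corner* of $G$ is a node of $G$ that is a corner of $R(G)$.

**Lemma 6.** *Let $G$ be a grid facet.*

*(a) The first and last nodes of $G$ on each side of $R(G)$ are 4-nodes. Each has exactly two grid neighbors in $G$, in perpendicular directions.*

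*(b) A 3-node $t\in G$ on a side of $R(G)$ has exactly three neighbors in $G$: two 4-nodes $T,T'$ on that side, and the 2-node $e$ in the inward direction.*

*(c) If the node $T$ in (b) is a corner of $G$, then $[t,\top]$ and $[e,T]$ bound 2-faces of $G$.*

*Proof.* Every node of the 3-polytope $G$ has at least three neighbors in $G$. The leftmost node on the bottom side can have no neighbors in $G$ other than $\top,N,E$. By symmetry, this proves (a). It follows that the sides lie on lines with odd coordinate, and (b) follows by the same degree bound.

For (c), let $t'$ be the other grid neighbor of $T$ in $G$. Both $T$ and $t$ have degree 3 in $G$. The cycles $\top,T,t,T'$ and $t',T,t,e$ meet only in the edge $Tt$. By the Jordan curve theorem on $\partial G$, they cannot cross there. So each of them follows one of the two 2-faces at $Tt$, and (F2) applies. ∎

Let each grid facet pay $1/8$ to each of the eight nodes in Lemma 6(a), counted with multiplicity. A facet $G$ then pays at most $1/4$ to a node $T$, with equality exactly when $T$ is a corner of $G$.

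Let $k(T)\in\{3,4\}$ be the degree of the edge $\top T$. A facet that pays $T$ appears in $L(T)$ as a triangle consisting of $\top$ and two perpendicular directions. There are at most two such triangles if $k(T)=3$, and at most four if $k(T)=4$. So $T$ receives at most $k(T)/2-1$.

Call $T$ *tight* if it receives exactly this amount. Otherwise it falls short by at least $1/8$. By Euler's formula for $L(\top)$, the number of facets through $\top$ is

$$
2+\sum_T\left(\frac{k(T)}2-1\right).
$$

The total amount paid is the number of grid facets. With (5), this shows that

$$
\text{all but }O(n)\text{ of the 4-nodes are tight.} \tag{6}
$$

A tight node $T$ has one of two types.

- **Type I:** $k(T)=4$, and $T$ is a corner of four grid facets. In $L(T)$ these are the triangles joining $\top$ to the cycle $N,E,S,W$. The rest of $L(T)$ is one quadrilateral or two triangles.
- **Type II:** $k(T)=3$, and $T$ is a corner of exactly two grid facets. Up to symmetry these are the triangles $\top WN$ and $\top WS$. Then $E$ is adjacent to $N,W,S$, and $EWN$ and $EWS$ are faces. The rest of $L(T)$ is either the quadrilateral $\top NES$ or the two triangles $\top NS$ and $ENS$.

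In the last case we call $T$ *folded*. For type II, the edges $TN$ and $TS$ have degree 4 if $T$ is folded, and degree 3 otherwise.

**Lemma 7.** *Let $T$ be a tight node of a grid facet $G$.*

*(a) If $T$ has exactly two grid neighbors in $G$, then it is a corner of $G$.*

*(b) Suppose $T$ is a corner of $G$ and the next 4-nodes along both sides are tight. Let $e$ be the 2-node diagonally inward from $T$. Then $G$ contains all four grid neighbors of $e$.*

*Proof.* (a) Otherwise $T$ is a folded node of type II and, up to symmetry, $G$ is the triangle $\top NS$ of $L(T)$. Let $X$ be the hub adjacent to $N$ and $S$. The edges $TN$ and $TS$ have degree 4, so $T$ is adjacent to $X$ in both $L(N)$ and $L(S)$. By (F3), the cycle $T,N,X,S$ bounds a 2-face. By (F1), $X\in G$, a contradiction.

(b) We may assume that $T=(-1,-1)$ is the lower left corner, so $e=(0,0)$. By Lemma 6, $G$ contains $(0,-1)$, $(-1,0)$, $e$ and $T'=(1,-1)$. If $(1,0)\notin G$, then the grid neighbors of $T'$ in $G$ are exactly its western and eastern ones. This contradicts (a). The same argument gives $(0,1)\in G$. ∎

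### 5.3. Two-sided nodes

Call a 3-node $t$ *two-sided* if $[t,\top]$ bounds a 2-face, and both facets containing this 2-face are grid facets having $t$ on a side of their rectangles.

Write $T,T',e,e',h$ for the neighbors of such a node, where $h$ is the hub. By Lemma 6(b), the two grid facets are the triangles $TT'e$ and $TT'e'$ of $L(t)$. Call $t$ *bad* if $e$ and $e'$ are adjacent in $L(t)$, and *good* otherwise.

If $t$ is good, these two triangles are the only induced cycles of $L(t)$ that avoid $h$. Hence

$$
\text{every facet through a good node }t\text{, other than these two, contains }h. \tag{7}
$$

**Lemma 8.** *There are $O(n)$ bad nodes.*

*Proof.* By (6), it suffices to count bad nodes $t$ for which all 4-nodes within distance 3 in the plane are tight. By symmetry, assume that $t=(a,b)$ with $a$ even and $b$ odd. Then $e=(a,b-1)$, $e'=(a,b+1)$ and $h=Y_b$.

The vertices $T,T',e,e'$ of $L(t)$ are pairwise adjacent. So $L(t)$ is a bipyramid with $h$ as one apex. The other apex lies on both faces $TT'e$ and $TT'e'$; say it is $T'$. Thus the edges $tT$, $te$ and $te'$ have degree 4, and $hee'$ is a face of $L(t)$. Let $J$ be the corresponding facet.

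Since $tT$ has degree 4, both grid facets at $[t,\top]$ are triangles in $L(T)$. By Lemma 7(a), $T$ is a corner of both. By Lemma 7(b), the one containing $e$, call it $G$, contains all four grid neighbors of $e$.

The two 2-faces of $J$ at the edge $te$ pass through $h$ and $e'$ respectively, so neither is contained in $G$. By (F1), each continues from $e$ to a neighbor outside $G$, and these two neighbors are distinct. They must be $X_a$ and $Y_{b-1}$. So $Y_{b-1}\in J$, and likewise $Y_{b+1}\in J$.

For fixed $b$, at most two facets contain the nonadjacent nodes $Y_{b-1}$ and $Y_{b+1}$. Each serves as $J$ for at most two values of $a$. Indeed, three disjoint paths $e,t,e'$, together with $Y_{b-1},Y_b,Y_{b+1}$, would give a $K_{3,3}$ minor in the planar graph of $J$. So each row contains at most four of the nodes being counted. ∎

### 5.4. A column of blocks

The region $\Omega$ contains $\Theta(n^2)$ disjoint $100\times100$ squares. By (6) and Lemma 8, for large $n$ one of them contains no bad node, and all its 4-nodes are tight. We work near the center of this square. Every corner and every neighbor used below stays well inside it.

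**Lemma 9.** *In this region no 4-node has type I. Moreover, a 4-node of a grid facet $G$ that lies on a side of $R(G)$ is a corner of $G$.*

*Proof.* Suppose that $T=(a,b)$ violates one of these statements.

If $T$ has type I, then its four grid neighbors are two-sided, by Lemma 6(c).

Otherwise we may assume that $T$ lies on the left side of $R(G)$ and is not a corner. By Lemma 7(a), $G$ contains $N,E,S$. So $T$ has type II, oriented as in Section 5.2, and $G$ is the quadrilateral $\top NES$. Apply Lemma 6(c) to the two facets with corner $T$. It shows that $N$, $W$ and $S$ are two-sided.

In either case, each face of $L(T)$ avoiding $\top$ contains a good node from $\{N,S\}$ and a good node from $\{E,W\}$. By (7), each facet through $T$ that avoids $\top$ contains both $X_a$ and $Y_b$. There are one or two such facets.

If there are two, they meet in a 2-face through $N,T,S$ or through $E,T,W$. This 2-face contains both hubs. So it contains a 4-cycle and a fifth node, contrary to (F2).

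If there is only one, then $T$ has type I. The facet contains $T,N,E,S,W$ and both hubs. By (F1) and Lemma 6(c), it also contains the four 2-nodes diagonal to $T$. These nodes form a subdivision of $K_5$ with branch vertices $T,N,E,S,W$, contrary to planarity. ∎

A *block* is a facet whose nodes are $\top$ and the nine points of a $3\times3$ array centered at a 2-node.

If a grid facet has a corner in our region, then the next 4-nodes along its sides are also corners, by Lemma 9. By Lemmas 6(b) and 7(b), the facet is a block. Thus every 4-node in the region is a corner of exactly two blocks, and these two share a side.

Choose local coordinates, using symmetry, so that there are blocks centered at $(0,0)$ and $(0,2)$. The second block with corner $(1,3)$ is centered at $(0,4)$ or at $(2,2)$. The latter would make $(1,1)$ a corner of three blocks. Continuing in both directions, we obtain blocks centered at $(0,c)$ for all even $c$ with $|c|\le20$.

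### 5.5. The column is impossible

For odd $b$ with $|b|\le19$, put $T_b=(1,b)$. This node has type II, oriented as in Section 5.2. Let $U_b$ and $D_b$ be the facets given by the triangles $EWN$ and $EWS$ of $L(T_b)$. Define $U'_b$ and $D'_b$ at $(-1,b)$ by the mirror-image rule.

The node $W=(0,b)$ is good. By (7), both $U_b$ and $D_b$ contain $Y_b$. They meet in a 2-face, which by (F2) is bounded by $W,T_b,E,Y_b$. In particular,

$$
\text{neither }X_0\text{ nor }X_1\text{ lies in both }U_b\text{ and }D_b. \tag{8}
$$

Let $G$ be the third facet through the edge $\top T_b$, besides the two blocks. It does not depend on $b$: for both $T_b$ and $T_{b+2}$, it is the facet other than the block that contains the 2-face $[(1,b+1),\top]$.

**Lemma 10.** *For odd $b$ with $|b|\le3$, neither $U_b$ nor $D_b$ contains $X_1$.*

*Proof.* By symmetry, it suffices to treat $D_b$. Suppose that $X_1\in D_b$. By (8), $X_1\notin U_b$. Consider the node $N=(1,b+1)$, whose neighbors are

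$$
T_b,\qquad T_{b+2},\qquad e=(0,b+1),\qquad f=(2,b+1),\qquad X_1 .
$$

A 2-face through $T_b,N,X_1$ would lie in $D_b$ by (F1), but $N\notin D_b$. So $T_b$ and $X_1$ are nonadjacent in $L(N)$, and each is adjacent there to $e,f,T_{b+2}$. The edge $T_bN$ therefore has degree 3. Hence $T_b$ is not folded, and $(2,b)\in G$.

The three faces of $L(N)$ at $T_b$ are the block, $U_b$ and $G$. The block is the triangle $T_beT_{b+2}$. The facet $U_b$ contains the 2-face $[e,T_b]$, and hence $e$. It follows that both $U_b$ and $G$ contain $f$. Since $U_b$ avoids $X_1$, it is the triangle $T_bef$.

Thus the neighbors of $e$ in $L(N)$ are $T_{b+2},T_b,f,X_1$, in cyclic order. The facet $D_{b+2}$ is the face of $L(N)$ at the edge $eT_{b+2}$ other than the block. Therefore $X_1\in D_{b+2}$.

We can now repeat the argument for $b+2$ and $b+4$. It shows that $G$ contains the whole path

$$
\Pi:\quad(2,b),\ (2,b+1),\ \dots,\ (2,b+5).
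$$

It also shows that $T_{b+2}$ is not folded. So $T_{b+2}$ has degree 3 in $L(N)$, with neighbors $T_b,e,X_1$. Its third face, after the block and $D_{b+2}$, is $G$. Hence $X_1\in G$.

Each of the three disjoint edges joining $(1,c)$ to $(1,c+1)$, for $c=b,b+2,b+4$, lies in $G$. Each is joined to $\top$, to $X_1$ and to $\Pi$. This is a $K_{3,3}$ minor in the planar graph of $G$, a contradiction. ∎

Let $e=(0,c)$ with $c\in\{-2,0,2\}$. We claim that all four edges from $e$ to its grid neighbors have degree 3.

For the neighbors $(0,c\pm1)$, this holds because they are good. For $t=(1,c)$, the faces of $L(t)$ at $e$ include the block $eT_{c-1}T_{c+1}$, flanked by $U_{c-1}$ and $D_{c+1}$. If $e$ had degree 4 in $L(t)$, then one of these two flanking faces would contain $X_1$. This contradicts Lemma 10. The neighbor $(-1,c)$ is handled by symmetry, and the claim follows.

The vertex figure $L(e)$ has six vertices: the two hubs $X_0,Y_c$, and the four grid neighbors. The grid neighbors form a quadrilateral face, given by the block. The faces across its four sides are

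$$
U_{c-1},\qquad D_{c+1},\qquad U'_{c-1},\qquad D'_{c+1}. \tag{9}
$$

The vertex $X_0$ has at least three neighbors in $L(e)$, so it is adjacent to at least two vertices of the quadrilateral. Each of these has degree 3, so both of its faces other than the quadrilateral contain $X_0$. Two vertices of a quadrilateral meet at least three of its sides. Hence at least three of the four entries of (9) contain $X_0$.

Taking $c=-2,0,2$ gives twelve entries, of which at least nine contain $X_0$. These twelve entries include the four disjoint pairs

$$
(U_{-1},D_{-1}),\qquad(U_1,D_1),\qquad(U'_{-1},D'_{-1}),\qquad(U'_1,D'_1).
$$

By (8) and its mirror image, at most one entry of each pair contains $X_0$. So at most eight entries contain $X_0$, a contradiction.

Thus $\dim Q\ne4$ for large $n$. Together with Proposition 5, this proves Theorem A. ∎
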